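\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Littlewood Conjectures and Escape of Mass for Algebraic Laurent Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
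The Littlewood conjecture is open for Laurent series over a finite field, even when both series are algebraic. This paper establishes it, with a power saving, when one series is \textit{any} algebraic series and the other lies in \textit{almost any} real quadratic field. There is no restriction on the degree of the first series or on the characteristic.

Two further results come from the same method. Every algebraic Laurent series satisfies the $P$-adic Littlewood conjecture for almost every irreducible polynomial $P$. Also, the full escape of mass conjectured by Kemarsky, Paulin and Shapira fails, in every dimension, for every compact diagonal orbit and almost every $P$.

In each case, the automatic structure of the coefficients reduces the problem to finitely many linear conditions on a single polynomial. These conditions are met by means of an exponential sum estimate that is valid along irreducible polynomials in small characteristic.
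\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The following notation is fixed.
\begin{itemize}
\item $p$ is any prime and $q$ is a power of $p$.
\item $A=\F_q[t]$, $k=\F_q(t)$ and $K=\F_q(\!(t^{-1})\!)$.
\item For $\theta\in K$, $|\theta|=q^{\deg\theta}$ and $\|\theta\|=\min_{f\in A}|\theta-f|$.
\item A \textbf{prime} of $A$ is a monic irreducible polynomial $P$, and $|R|_P=|P|^{-v_P(R)}$.
\item A \textbf{real field} is a finite extension of $k$ contained in $K$.
\end{itemize}

\subsection{Motivation}

\subsubsection{\textbf{The Littlewood Conjecture over} $\R$}\hfill

Littlewood conjectured that $\inf_{r\ge1} r\|r\alpha\|\|r\beta\|=0$ for all real $\alpha$ and $\beta$. Einsiedler, Katok and Lindenstrauss \cite{EKL} showed that the exceptions have Hausdorff dimension zero, but this gives no information about the countable set of algebraic pairs. For those, the main result is the theorem of Cassels and Swinnerton-Dyer \cite{CSD} on two numbers in the same cubic field. The pair $(\sqrt2,\sqrt3)$ is a well-known open case.

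\subsubsection{\textbf{The Littlewood Conjecture over} $\F_q(\!(t^{-1})\!)$}\hfill

The counterpart for Laurent series is false over an infinite field of constants \cite{DL}. Over a finite field it remains undecided (see \cite{Hof} for a recent account).

\begin{conjecture}\label{conj:LC}
For all $\alpha,\beta\in K$, one has $\inf_{R\in A\setminus\{0\}}|R|\cdot\|R\alpha\|\cdot\|R\beta\|=0$.
\end{conjecture}

A pair is \textbf{non-trivial} if both series have partial quotients of bounded degree and $1,\alpha,\beta$ are linearly independent over $k$. For all other pairs the conjecture is easy. Quadratic series have bounded partial quotients, and so do many algebraic series of higher degree \cite{BS,MR}. Hence non-trivial algebraic pairs are plentiful.

The results on such pairs are surveyed in \cite[Section 3]{AB}. De Mathan proved Conjecture \ref{conj:LC} for two series in the same cubic field, and for two quadratic series in characteristic $2$, with further results in other characteristics. Adamczewski and Bugeaud \cite[Theorems 5--8]{AB} added examples of higher degree, each relying on an explicitly known continued fraction.

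\subsection{Overview of Main Results}\hfill

This paper treats an \textit{arbitrary} algebraic series, about whose continued fraction nothing is assumed. The starting point is the work of Soffer Aranov and Robertson \cite{SR1,SR2}, who determine the zero pattern of the number wall of the $p$-Cantor sequence and use it to compute escape of mass. A complete description of this kind is not available for a general automatic sequence. Here it is replaced by a much smaller piece of information: one polynomial satisfying finitely many linear conditions. The Frobenius map then reproduces the effect of that polynomial at every scale.

The price is an exceptional set of density zero in each theorem. Conjecture \ref{conj:LC} itself is not settled, and the exceptional sets are not shown to be finite.

\subsection{Main Result 1: The Littlewood Conjecture}\hfill

For a real quadratic field $F$, let $\reg(F)$ be the least positive degree of a unit of norm $1$ in the integral closure of $A$ in $F$. This is either the regulator of $F$ or twice the regulator. A property holds for \textbf{almost every} real quadratic field if the proportion of the fields with $\reg(F)=d$ that have it tends to $1$ as $d\to\infty$. The same phrase is used for polynomials and for primes, with the degree in place of $\reg$.

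\begin{theorem}[\textbf{Main Result 1}]\label{thm:LC}
Let $L$ be any real field. Then almost every real quadratic field $F$ has the following property. For all $\alpha\in L$ and $\beta\in F$, there is an $\eta>0$ such that
\[
|R|\cdot\|R\alpha\|\cdot\|R\beta\|\le |R|^{-\eta}
\]
for infinitely many nonzero $R\in A$. In particular, Conjecture \ref{conj:LC} holds on all of $L\times F$.
\end{theorem}

If $\alpha$ is irrational with bounded partial quotients and $\beta\notin L$, then the pair is non-trivial. Thus every badly approximable algebraic series belongs to infinitely many non-trivial algebraic pairs satisfying the conjecture. This answers \cite[Question 1]{AB} within the class of algebraic series.

\subsection{Main Result 2: The $P$-adic Littlewood Conjecture}\hfill

The $P$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT} is obtained by replacing $\|R\beta\|$ with $|R|_P$. When $P=t$, it says that the number wall of $\alpha$ has arbitrarily large windows \cite{ANL}. It is true for quadratic $\alpha$ \cite{dMT,KPS}. For general $\alpha$ it is false: following \cite{ANL,GR,AdB}, Lai and Sprang \cite{LS} gave a counterexample for every $P$ in every odd characteristic. The second result concerns algebraic series of all degrees.

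\begin{theorem}[\textbf{Main Result 2}]\label{thm:PLC}
Let $L$ be any real field. Then almost every prime $P$ has the following property. For all $\alpha\in L$, there is an $\eta>0$ such that
\[
|R|\cdot|R|_P\cdot\|R\alpha\|\le |R|^{-\eta}
\]
for infinitely many nonzero $R\in A$.
\end{theorem}

\subsection{Main Result 3: Escape of Mass}\label{sec:intro-mass}\hfill

Let $n\ge2$. The diagonal group $\T\subset\mathrm{PGL}_n(K)$ acts on the space of $A$-lattices in $K^n$ up to homothety, and its compact orbits arise as follows. Let $L/k$ be \textbf{totally real} of degree $n$, meaning that it has $n$ distinct $k$-embeddings $\sigma_1,\dots,\sigma_n$ into $K$. These identify $L$ with a subset of $K^n$. Every lattice $\Gamma\subset L$ has a compact $\T$-orbit, which carries a unique invariant probability measure $\mu_\Gamma$.

A \textbf{rational $P$-branch} in $L$ is a sequence of lattices
\[
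\Gamma_j=\{x\in\Gamma:\lambda(x)\equiv0 \bmod P^j\},\qquad j\ge0,
\]
where $\Gamma\subset L$ is a lattice and $\lambda:\Gamma\to A$ is $A$-linear and onto. For a quadratic series $\Theta$, the lattices $A+AP^j\Theta$ form such a branch, and their orbits encode the periods of the continued fractions of $P^j\Theta$.

Over $\R$, the analogous measures equidistribute when $n=2$ \cite{AS}. Over $K$, Kemarsky, Paulin and Shapira \cite[Conjecture 6]{KPS} predicted that $\mu_{\Gamma_j}\to0$ when $n=2$. This was disproved by particular series built from the Thue--Morse sequence \cite{NSS} and the $p$-Cantor sequences \cite{SR1,SR2}. The third result shows that these examples are typical, and that the same happens in higher dimensions.

\begin{theorem}[\textbf{Main Result 3}]\label{thm:mass}
Let $L$ be totally real of degree $n\ge2$. Then almost every prime $P$ has the following property. For every rational $P$-branch $(\Gamma_j)$ in $L$, some weak-$*$ accumulation point of $(\mu_{\Gamma_j})$ gives positive mass to a compact $\T$-orbit. In particular, the escape of mass is not full.
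\end{theorem}

\subsection*{Structure of the Paper}\hfill

Section \ref{sec:essentials} recalls the required facts on algebraic series. Section \ref{sec:ann} states Theorem \ref{thm:ann}, which is the common input to all three results. The main results are deduced from it in Sections \ref{sec:LC} and \ref{sec:mass}. Sections \ref{sec:lemmata} and \ref{sec:weyl} contain its proof, and depend only on Section \ref{sec:essentials}.

\section{The Essentials of Algebraic Laurent Series}\label{sec:essentials}

\subsection{Residues and Characters}\hfill

For $\theta\in K$, let $\res\theta$ be the coefficient of $t^{-1}$, and define
\[
e(\theta)=\exp\left(\frac{2\pi i}{p}\Tr_{\F_q/\F_p}(\res\theta)\right).
\]
Write $A_m=\{f\in A:\deg f<m\}$, and let $\E$ denote the average over a finite set. The condition $\|\theta\|<q^{-m}$ says that $\res(t^i\theta)=0$ for $0\le i<m$. Consequently,
\begin{equation}\label{eqn:orth}
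\E_{f\in A_m}e(f\theta)=\begin{cases}1&\text{if }\|\theta\|<q^{-m},\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Cartier Operators}\hfill

Every $\theta\in K$ has a unique expression
\begin{equation}\label{eqn:cartier}
\theta=\sum_{r=0}^{p-1}t^r(\C_r\theta)^p,\qquad \C_r\theta\in K.
\end{equation}
The \textbf{Cartier operators} $\C_r$ are additive, preserve $A$, and satisfy $\C_r(\xi^p\theta)=\xi\,\C_r\theta$. Set $\C=\C_{p-1}$. Then $\res\theta=(\res\C\theta)^p$, and hence for $j\ge0$,
\begin{equation}\label{eqn:adjoint}
\res(f^{p^j}\theta)=\res(f\,\C^j\theta)^{p^j}\qquad\text{and}\qquad e(f^{p^j}\theta)=e(f\,\C^j\theta).
\end{equation}
A real field $L$ satisfies $[L:L^p]=p$ and $t\notin L^p$. Therefore $L$ is separable over $k$, equals $\bigoplus_{r<p}t^rL^p$, and is preserved by each $\C_r$.

\subsection{Heights}\hfill

The next lemma is classical. Part (2) is the mechanism behind Christol's theorem that algebraic series have automatic coefficients \cite[Chapter 12]{AllSha}. Part (3) is a form of Liouville's inequality \cite{Mah}.

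\begin{lemma}\label{lem:height}
Let $L$ be a real field of degree $n$ and let $\Sigma\subset L$ be finite. There are a $k$-basis $\omega_1,\dots,\omega_n$ of $L$ and an integer $C\ge0$ such that, with
\[
M=\bigoplus_{i=1}^nA\omega_i\qquad\text{and}\qquad h\Big(\sum_i f_i\omega_i\Big)=\max_i\deg f_i,
\]
the following hold.
\begin{enumerate}
\item $\Sigma\subset M$, and $\omega_1=1/Q$ for some nonzero $Q\in A$.
\item If $\theta'$ is obtained from $\theta\in M$ by applying $j$ Cartier operators, then $\theta'\in M$ and $h(\theta')\le p^{-j}h(\theta)+C$.
\item If $\theta\in M\setminus k$, then $\|\theta\|\ge q^{-nh(\theta)-C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0$ be the $A$-span of a basis $b_1=1,b_2,\dots,b_n$ of $L$. Choose a nonzero $D\in A$ such that $D^{-1}M_0$ contains $\Sigma$ and all $\C_r(t^sb_i)$ with $0\le r,s<p$. Set $\omega_i=b_i/D^2$, which gives (1). For $f\in A$ and $\theta\in K$,
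\begin{equation}\label{eqn:product}
\C_r(f\theta)=\sum_{s=0}^{p-1}\C_s(f)\,\C_r(t^s\theta),\qquad \deg\C_s(f)\le\frac{\deg f}{p}.
\end{equation}
Hence $\C_rM_0\subset D^{-1}M_0$. For $\theta\in M_0$, it follows that $\C_r(\theta/D^2)=\C_r(D^{p-2}\theta)/D\in M$. Equation \eqref{eqn:product} also gives $h(\C_r\theta)\le h(\theta)/p+O(1)$ on $M$, and iteration proves (2).

For (3), let $\xi\ne0$ be the fractional part of $\theta$. As $A\subset M$, one has $\xi\in M$ and $h(\xi)\le h(\theta)+O(1)$. The norm of $\xi$ is a nonzero rational function whose denominator divides a fixed polynomial, so its absolute value is bounded below. Each of the other $n-1$ conjugates of $\xi$, in an algebraic closure of $K$, has absolute value at most $q^{h(\theta)+O(1)}$. This proves (3).
\end{proof}

\section{Annihilating a Space of Algebraic Series}\label{sec:ann}

\begin{definition}
A polynomial $f\in A$ \textbf{annihilates} a set $W\subset K$ if $\res(fw)=0$ for all $w\in W$.
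\end{definition}

\begin{theorem}\label{thm:ann}
Let
\begin{itemize}
\item $W$ be a finite $\F_q$-subspace of a real field, with $W\cap k=\{0\}$,
\item $F_1,F_2,\ldots\in\F_q[X]$ have distinct degrees, none divisible by $p$.
\end{itemize}
Then, for almost every $a\in A$, there is an $i$ such that $F_i(a)$ annihilates $W$. The same holds for almost every prime $a$.
\end{theorem}

Any one index $i$ succeeds only for a proportion $1/\#W$ of the values of $a$. The content of the theorem is that different indices behave independently. Its proof is postponed to Section \ref{sec:weyl}.

\section{Proof of Theorems \ref{thm:LC} and \ref{thm:PLC}}\label{sec:LC}

From now on, $N$ runs through the powers of $p$, and implied constants do not depend on $N$.

\subsection{The Amplification Lemma}\hfill

The essential feature of the following lemma is that $Q$ and $W$ depend on $L$ alone. They are unaffected by the size of $f$.

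\begin{lemma}\label{lem:amp}
Let $L$ be a real field. There are a nonzero $Q\in A$ and a finite $\F_q$-subspace $W\subset L$ with $W\cap k=\{0\}$ that have the following property. If $f$ annihilates $W$ and $\alpha\in L$, then there is a nonzero $B\in A$ with
\[
\|B(Qf)^N\alpha\|\ll q^{-N}|Q|^{-2N}.
\]
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{lem:height}. Set $m=C+2+3\deg Q$ and $W=\bigoplus_{i\ge2}A_m\omega_i$. Since $\omega_1\in k$, one has $W\cap k=\{0\}$. Let $f$ annihilate $W$, so that $\|f\omega_i\|<q^{-m}$ for $i\ge2$. As $Qf\omega_1\in A$,
\begin{equation}\label{eqn:small}
\|Qf\theta\|\le|Q|q^{C-m}=q^{-2}|Q|^{-2}\qquad\text{for all }\theta\in M\text{ with }h(\theta)\le C.
\end{equation}
Fix $i$. Iterating \eqref{eqn:cartier} gives $\omega_i=\sum_{r<N}t^r\theta_r^N$, where $\theta_r\in M$ and $h(\theta_r)\le C$ by Lemma \ref{lem:height}(2). Raising to the power $N$ is additive and preserves $A$. Therefore, by \eqref{eqn:small},
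\[
\|(Qf)^N\omega_i\|=\Big\|\sum_{r<N}t^r(Qf\theta_r)^N\Big\|\le q^N\max_r\|Qf\theta_r\|^N\le q^{-N}|Q|^{-2N}.
\]
Any nonzero $B$ with $B\alpha\in M$ now has the required property.
\end{proof}

\subsection{Real Quadratic Fields and Traces of Units}\hfill

For nonconstant $a\in A$, the polynomial $X^2-aX+1$ has a root $\varepsilon_a\in K$ with $|\varepsilon_a|=|a|$. It is a unit of norm $1$ in the real quadratic field $k(\varepsilon_a)$. Let $T_m\in\F_p[X]$ be the monic polynomial of degree $m$ defined by $T_m(z+z^{-1})=z^m+z^{-m}$.

\begin{lemma}\label{lem:count}
If a property of the field $k(\varepsilon_a)$ holds for almost every $a\in A$, then it holds for almost every real quadratic field.
\end{lemma}

\begin{proof}
The units of norm $1$ in a real quadratic field $F$ are $\pm\varepsilon^{\Z}$, where $\deg\varepsilon=\reg(F)$. So $F=k(\varepsilon_a)$ for $a=\pm(\varepsilon+\varepsilon^{-1})$, and for no other $a$ of degree $\reg(F)$. Hence $o(q^d)$ fields with $\reg(F)=d$ fail to have the property.

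Conversely, let $\deg a=d$. Then $\reg(k(\varepsilon_a))=d$ unless $a=\pm T_m(b)$ for some $m\ge2$ and $b\in A$. This excludes $O(dq^{d/2})$ values of $a$, so there are $\gg q^d$ fields with $\reg(F)=d$.
\end{proof}

The next lemma says that Frobenius powers of traces are good denominators for the whole field. The loss is a constant, rather than a quantity exponential in $N$.

\begin{lemma}\label{lem:trace}
Let $m\ge1$, $f=T_m(a)$ and $\beta\in k(\varepsilon_a)$. There is a nonzero $B'\in A$ with $\|B'f^N\beta\|\ll|f|^{-N}$.
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_a$. In characteristic $p$, one has $f^N=\varepsilon^{mN}+\varepsilon^{-mN}$. Hence
\[
f^N\varepsilon-T_{mN+1}(a)=\varepsilon^{-mN}(\varepsilon-\varepsilon^{-1}),
\]
and so $\|f^N\varepsilon\|\le|a|\,|f|^{-N}$. Choose $B'$ with $B'\beta\in A+A\varepsilon$.
\end{proof}

\subsection{Completing the Proofs}\hfill

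Let $Q$ and $W$ be attached to $L$ by Lemma \ref{lem:amp}.

\begin{proof}[Proof of Theorem \ref{thm:LC}]
Apply Theorem \ref{thm:ann} to the polynomials $T_m$ with $p\nmid m$. For almost every $a$, some $f=T_m(a)$ annihilates $W$. Let $\alpha\in L$ and $\beta\in k(\varepsilon_a)$, and set $R_N=BB'(Qf)^N$. By Lemmata \ref{lem:amp} and \ref{lem:trace},
\[
|R_N|\ll|Q|^N|f|^N,\qquad\|R_N\alpha\|\ll q^{-N}|Q|^{-2N},\qquad\|R_N\beta\|\ll|Q|^N|f|^{-N}.
\]
The product is $O(q^{-N})$, so any $\eta$ with $0<\eta<1/\deg(Qf)$ is admissible. Lemma \ref{lem:count} converts this into the statement about fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PLC}]
Apply Theorem \ref{thm:ann} to the polynomials $X^m$ with $p\nmid m$. For almost every prime $P$, some $f=P^m$ annihilates $W$. Set $R_N=B(Qf)^N$. Then $|R_N|\cdot|R_N|_P\le|B|\,|Q|^N$, and Lemma \ref{lem:amp} gives $|R_N|\cdot|R_N|_P\cdot\|R_N\alpha\|\ll q^{-N}$. Again, any $\eta$ with $0<\eta<1/\deg(Qf)$ is admissible.
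\end{proof}

\begin{example}
Let $p$ be odd, and let $\Theta_p=(1+t^{-2})^{-1/2}$ be the series of the $p$-Cantor sequence \cite{SR1}. The series $\alpha=\Theta_p/t$ involves only odd powers of $t$ and satisfies $\alpha=(1+t^2)^{(N-1)/2}\alpha^N$. If $a\ne0$ is an odd polynomial, then $\|a\alpha\|\le q^{-2}$, so $\|a^N\Theta_p\|\le q^{-N}$. By the proof of Lemma \ref{lem:trace}, the polynomials $a^N$ verify Conjecture \ref{conj:LC} for $(\Theta_p,\varepsilon_a)$.
\end{example}

\section{Proof of Theorem \ref{thm:mass}}\label{sec:mass}

Recall the notation of Section \ref{sec:intro-mass}. Let $\OO$ be the integral closure of $A$ in $L$, and write $\Tr=\sigma_1+\dots+\sigma_n$.

\subsection{An Integer with Prescribed Trace}\hfill

\begin{lemma}\label{lem:pisot}
For almost every prime $P$, there are $m\ge1$ and $y\in\OO$ such that
\[
\Tr y=P^m-1\qquad\text{and}\qquad|\sigma_i(y)|<1\quad(2\le i\le n).
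\]
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_n$ be an $A$-basis of $\OO$, with dual basis $b_1^*,\dots,b_n^*$ for the trace form. For $g\in A$, the vector $(g,0,\dots,0)\in K^n$ equals $\sum_ig\,\sigma_1(b_i^*)\,b_i$. Choose $c$ with $q^c\ge|\sigma_j(b_i)|$ for all $i,j$, and suppose that $g$ annihilates
\[
\Sigma=\{t^r\sigma_1(b_i^*):0\le r<c,\ 1\le i\le n\}.
\]
Replacing each coordinate $g\,\sigma_1(b_i^*)$ by its polynomial part gives $y\in\OO$ at distance less than $1$ from $(g,0,\dots,0)$ in the maximum norm. The polynomial $\Tr y-g$ then has absolute value less than $1$, so it vanishes. It therefore suffices to find $m$ such that $P^m-1$ annihilates $\Sigma$.

Apply Lemma \ref{lem:height} to $\sigma_1(L)$ and $\Sigma$. For large $H$, the finite space $V=\{\theta\in M:h(\theta)\le H\}$ contains $\Sigma$ and is preserved by $\C$. Choose $j$ such that $V_\infty=\C^jV$ is mapped bijectively to itself by $\C$. Write $V_\infty=(V_\infty\cap k)\oplus W$ as $\F_q$-spaces.

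Let $Q_0$ be the product of the distinct primes dividing $Q$. The operator $\C$ permutes $V_\infty\cap k$. So, for each $l$, every $\theta\in V_\infty\cap k$ equals $\C^l\xi$ for some $\xi\in M\cap k=Q^{-1}A$. Taking $l$ large gives
\[
Q_0\theta=\C^l\big(Q_0^{p^l}\xi\big)\in A.
\]
Hence every multiple of $Q_0$ annihilates $V_\infty\cap k$.

As $Q_0$ is squarefree, the order $m_0$ of $(A/Q_0A)^\times$ is prime to $p$. Apply Theorem \ref{thm:ann} to $W$ and the polynomials $X^{m_0r}-1$ with $p\nmid r$. For almost every $P$, one has $P\nmid Q_0$ and some $f=P^{m_0r}-1$ annihilates $W$. Since $Q_0\mid f$, this $f$ annihilates $V_\infty$. By \eqref{eqn:adjoint}, $f^{p^j}=P^{m_0rp^j}-1$ annihilates $V$, and hence $\Sigma$.
\end{proof}

\subsection{Returning to a Fixed Orbit}\hfill

Fix $P$, $m$ and $y$ as in Lemma \ref{lem:pisot}, and write $y_i=\sigma_i(y)$. Then $|y_1|=|P|^m\ge q$ and $|y_i|\le q^{-1}$ for $i\ge2$.

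Let $(\Gamma_j)$ be a rational $P$-branch. Its linear form is $\lambda(x)=\Tr(\gamma x)$ for some $\gamma\in L^\times$. Multiplication by $\gamma$ is an element of $\T$, so one may assume that $\lambda=\Tr$. Choose a nonzero $B\in A$ with $B\OO\subset\Gamma\subset B^{-1}\OO$, and set $\OO_j=\{x\in\OO:\Tr x\equiv0\bmod P^j\}$. Then
\begin{equation}\label{eqn:sandwich}
B\OO_j\subset\Gamma_j\subset B^{-1}\OO_j.
\end{equation}

Define a $k$-linear map on $L$ by
\[
g_N(x)=x+y^N\Tr x.
\]
Since $\Tr(y^N)=(\Tr y)^N=P^{mN}-1$, one has $\Tr g_N(x)=P^{mN}\Tr x$, and the inverse of $g_N$ is $x\mapsto x-y^NP^{-mN}\Tr x$. Therefore $g_N\OO=\OO_{mN}$. By \eqref{eqn:sandwich}, the lattice $g_N^{-1}\Gamma_{mN}$ lies between $B\OO$ and $B^{-1}\OO$. There are finitely many such lattices. After restricting $N$ to an infinite subsequence, there is a fixed lattice $\Gamma'\subset L$ with
\[
\Gamma_{mN}=g_N\Gamma'.
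\]

The matrix of $g_N$ on $K^n$ is $(\delta_{ij}+y_i^N)_{i,j}$. Set $\widetilde g_N=\diag(y_1^{-N},1,\dots,1)g_N$, so that $\widetilde g_N\Gamma'$ lies on the orbit of $\Gamma_{mN}$. Consider any $\tau=\diag(1,\tau_2,\dots,\tau_n)\in\T$ with
\begin{equation}\label{eqn:box}
N/4\le\deg\tau_i\le N/2\qquad(2\le i\le n).
\end{equation}
With $\tau_1=1$, the entries of $\tau\widetilde g_N\tau^{-1}-I$ are
\begin{itemize}
\item $y_1^{-N}$ in position $(1,1)$,
\item $1/\tau_j$ in position $(1,j)$ for $j\ge2$,
\item $y_i^N\tau_i/\tau_j$ in position $(i,j)$ for $i\ge2$.
\end{itemize}
All have absolute value at most $q^{-N/4}$. Let $G_N$ be the compact group of matrices within $q^{-N/4}$ of $I$. Then
\begin{equation}\label{eqn:near}
\tau\widetilde g_N\Gamma'=(\tau\widetilde g_N\tau^{-1})\,\tau\Gamma'\in\Omega_N:=G_N\T\Gamma'.
\end{equation}
The sets $\Omega_N$ are compact and decrease to the orbit $\T\Gamma'$.

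\subsection{Measuring the Return}\hfill

Let $U$ be the group of units of $\OO$ congruent to $1$ modulo $B^2P^m$. For $u\in U$, one has $u^N\equiv1\bmod B^2P^{mN}$. Since $BP^{mN}\OO\subset\Gamma_{mN}\subset B^{-1}\OO$, the group $U^N$ fixes $\Gamma_{mN}$. Thus $\mu_{\Gamma_{mN}}$ is the image of the Haar probability measure on $\T/U^N$ under $\tau\mapsto\tau\widetilde g_N\Gamma'$.

By Dirichlet's unit theorem, the map $\tau\mapsto(\deg(\tau_i/\tau_1))_{i\ge2}$ sends $U$ onto a subgroup of $\Z^{n-1}$ containing $\ell\Z^{n-1}$ for some $\ell\ge1$. The image of $U^N$ then contains $\ell N\Z^{n-1}$. The box \eqref{eqn:box} meets at least $\lfloor N/4\rfloor^{n-1}$ residue classes modulo $\ell N$. Hence \eqref{eqn:near} gives, for $N\ge8$,
\[
\mu_{\Gamma_{mN}}(\Omega_N)\ge(8\ell)^{1-n}.
\]
Let $\mu$ be a weak-$*$ accumulation point of these measures. It gives mass at least $(8\ell)^{1-n}$ to each of the compact sets $\Omega_N$, and therefore to $\T\Gamma'$. This proves Theorem \ref{thm:mass}.\qed

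\section{Lemmata on Multilinear Forms}\label{sec:lemmata}

It remains to prove Theorem \ref{thm:ann}. The tool is Weyl differencing. In characteristic $p$, the number of differences needed to linearise $X^r$ is the sum of the base-$p$ digits of $r$, which is denoted by $s(r)$.

\subsection{Polarising a Monomial}\hfill

Let $s=s(r)$. Write $r=p^{e_1}+\dots+p^{e_s}$, where $e_1\le\dots\le e_s$ and no exponent occurs more than $p-1$ times. Define
\[
\Pi_r(y_1,\dots,y_s)=\sum_{\pi\in S_s}\prod_{j=1}^sy_{\pi(j)}^{p^{e_j}},\qquad\Pi_0=1.
\]
Let $\Delta_y\phi(X)=\phi(X+y)-\phi(X)$. As $X^r$ is a product of $s$ additive functions,
\begin{equation}\label{eqn:polar}
\Delta_{y_1}\cdots\Delta_{y_s}X^r=\Pi_r(y_1,\dots,y_s),
\end{equation}
and $s$ differences kill every monomial with a smaller digit sum. Sorting the terms by the position of $y_1$ gives
\begin{equation}\label{eqn:expand}
\Pi_r(y_1,\dots,y_s)=\sum_{j=1}^sy_1^{p^{e_j}}\,\Pi_{r-p^{e_j}}(y_2,\dots,y_s).
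\end{equation}

\begin{lemma}\label{lem:degree}
Let $s(r)=s\ge1$, and let $\mathbf y=(y_1,\dots,y_s)\in A^s$ have degrees $0\le d_1<\dots<d_s$.
\begin{enumerate}
\item One has $\deg\Pi_r(\mathbf y)=\sum_jp^{e_j}d_j$. In particular, $\Pi_r(\mathbf y)\ne0$.
\item Suppose that $d_{j+1}\ge2rd_j$ for all $j<s$. If $r'<r$ and $s(r')=s$, then
\[
\deg\Pi_{r'}(\mathbf y)\le\deg\Pi_r(\mathbf y)-d_1/2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the rearrangement inequality, the terms of largest degree come from the permutations that preserve the sequence $(e_j)$. These terms are identical. Their number is the product of the factorials of the digits of $r$, which is prime to $p$. This proves (1).

For (2), let $(e_j')$ be the exponents of $r'$, and let $j$ be the largest index with $e'_j\ne e_j$. Comparing base-$p$ expansions from the top shows that $e_j'<e_j$. With $d_0=0$, part (1) gives
\[
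\deg\Pi_r(\mathbf y)-\deg\Pi_{r'}(\mathbf y)\ge d_j-r'd_{j-1}\ge d_j/2\ge d_1/2.\qedhere
\]
\end{proof}

\subsection{Cancellation for Algebraic Coefficients}\hfill

\begin{lemma}\label{lem:multi}
Let
\begin{itemize}
\item $\mathcal S$ be a nonempty finite set of positive integers, all with digit sum $s$,
\item $r_0=\max\mathcal S$ be prime to $p$,
\item $(\theta_r)_{r\in\mathcal S}$ be elements of a real field, with $\theta_{r_0}\notin k$.
\end{itemize}
Then there are positive integers $\kappa_1,\dots,\kappa_s$ with the following property. If $\rho$ is a sufficiently large integer, and $c_r\in A$ satisfy $\deg c_r\le\rho$ and $c_{r_0}\ne0$, then
\[
\Bigg|\E_{y_j\in A_{\kappa_j\rho}}e\Big(\sum_{r\in\mathcal S}\theta_rc_r\Pi_r(y_1,\dots,y_s)\Big)\Bigg|\le sq^{-\rho}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:height} with $\Sigma=\{\theta_r\}$. Set $\kappa_2=5$ and $\kappa_{j+1}=2r_0\kappa_j+1$ for $j\ge2$. The value of $\kappa_1$ is chosen last. Outside a proportion $(s-1)q^{-\rho}$ of the tuples $\mathbf y'=(y_2,\dots,y_s)$, one has $\deg y_j\ge(\kappa_j-1)\rho$ for every $j\ge2$. For such a tuple,
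\[
\deg y_2\ge4\rho\qquad\text{and}\qquad\deg y_{j+1}\ge2r_0\deg y_j\quad(2\le j<s).
\]
It suffices to show that the average over $y_1$ then vanishes.

By \eqref{eqn:expand} and \eqref{eqn:adjoint}, the summand equals $e(y_1\Xi)$, where
\[
\Xi=\sum_{r\in\mathcal S}\sum_{j=1}^s\C^{e_j}\big(\theta_rc_r\Pi_{r-p^{e_j}}(\mathbf y')\big)\in M
\]
and the exponents $e_j$ are those of $r$. Let $\delta=\deg\Pi_{r_0-1}(\mathbf y')$. The terms with $r=r_0$ and $e_j=0$ add up to
\begin{equation}\label{eqn:main-term}
\nu\,\theta_{r_0}c_{r_0}\Pi_{r_0-1}(\mathbf y'),
\end{equation}
where $\nu\in\{1,\dots,p-1\}$ is the last digit of $r_0$. As $\theta_{r_0}\notin k$, its $\omega_i$-coordinate is nonzero for some $i\ge2$. The $\omega_i$-coordinate of \eqref{eqn:main-term} therefore has degree at least $\delta$.

If $s=1$, there are no other terms. Otherwise, each remaining term has an index $r-p^{e_j}<r_0-1$ with digit sum $s-1$. By Lemma \ref{lem:degree}(2), applied to $\mathbf y'$, and Lemma \ref{lem:height}(2), its height is at most
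\[
(\delta-2\rho)+\rho+O(1),
\]
which is less than $\delta$ for large $\rho$. So the $\omega_i$-coordinate of $\Xi$ is nonzero, and $\Xi\notin k$.

Finally, $h(\Xi)=O(\rho)$, with a constant independent of $\kappa_1$, the $c_r$ and $\mathbf y'$. By Lemma \ref{lem:height}(3), one can choose $\kappa_1$ so that $\|\Xi\|\ge q^{-\kappa_1\rho}$. The average over $y_1$ is then zero by \eqref{eqn:orth}.
\end{proof}

\subsection{Differencing along a Subgroup}\hfill

Lemma \ref{lem:multi} requires the coefficients $c_r$ to have small degree. This is arranged by taking only short differences, using the following standard inequality.

\begin{lemma}\label{lem:vdC}
Let $Z$ be a coset of a finite abelian group and let $H$ be a subgroup of that group. Let $\phi,w:Z\to\mathbb C$, where $|w|\le1$ and $w$ is invariant under translation by $H$. Then
\[
\Big|\E_{z\in Z}w(z)\phi(z)\Big|^2\le\E_{b\in H}\E_{z\in Z}\phi(z+b)\overline{\phi(z)}.
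\]
\end{lemma}

\begin{proof}
The average on the left equals $\E_zw(z)\E_{b\in H}\phi(z+b)$. By the Cauchy--Schwarz inequality, its squared modulus is at most $\E_z|\E_{b}\phi(z+b)|^2$, which is the right-hand side.
\end{proof}

\section{Proof of Theorem \ref{thm:ann}}\label{sec:weyl}

\subsection{Reduction to an Exponential Sum}\hfill

\begin{proposition}\label{prop:weyl}
Let $L$ be a real field. Let $G\in L[X]$ have degree prime to $p$ and leading coefficient outside $k$. Then, as $d\to\infty$, the average of $e(G(a))$ over the polynomials of degree $d$ tends to $0$. So does the average over the primes of degree $d$.
\end{proposition}

The first assertion is a special case of the equidistribution theorem conjectured by L\^e, Liu and Wooley \cite{LLW} and proved in \cite{Ack,CGLLW}. For linear $G$, the second goes back to Hayes \cite{Hay}. Both are proved below.

\begin{proof}[Deduction of Theorem \ref{thm:ann}]
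Fix $I\ge1$. To each $a$, attach the $I$-tuple of linear forms $w\mapsto\res(F_i(a)w)$, $1\le i\le I$. This is an element of the finite group $(W^*)^I$. A character of this group takes the value
\[
e\big(w_1F_1(a)+\dots+w_IF_I(a)\big)
\]
on the tuple, for some $w_i\in W$. If the $w_i$ are not all zero, then $\sum_iw_iF_i$ satisfies the hypotheses of Proposition \ref{prop:weyl}, because the degrees are distinct and $W\cap k=\{0\}$.

The tuples therefore equidistribute, both for polynomials and for primes. The proportion of $a$ for which none of $F_1(a),\dots,F_I(a)$ annihilates $W$ tends to $(1-1/\#W)^I$. Letting $I\to\infty$ proves the theorem.
\end{proof}

The rest of the section establishes Proposition \ref{prop:weyl}.

\subsection{Normalising the Polynomial}\hfill

Replacing $G(X)$ by $G(cX)$ for $c\in\F_q^\times$, one need only consider monic $a$. The constant term of $G$ can be discarded. By \eqref{eqn:adjoint}, a term $\theta X^{rp^j}$ can be replaced by $(\C^j\theta)X^r$. This makes every exponent prime to $p$ and leaves the leading term unchanged.

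The terms with coefficients in $k$ contribute a factor to $e(G(a))$ that is periodic modulo a fixed nonzero $B\in A$. Such a factor is a finite linear combination of the functions $e(ba/B)$ with $b\in A$, and each $b/B$ can be absorbed into the coefficient of $X$. Hence one may assume that
\[
G=\sum_{p\nmid r}\theta_rX^r,
\]
where every nonzero $\theta_r$ with $r\ge2$ lies outside $k$, as does the leading coefficient.

Let $s$ be the largest digit sum of an exponent of $G$. Let $\mathcal S$ be the set of exponents of $G$ with this digit sum, and let $r_0=\max\mathcal S$. If $s\ge2$, then $r_0\ge2$. If $s=1$, then $G$ is linear. In both cases $\theta_{r_0}\notin k$, so Lemma \ref{lem:multi} applies. With $\kappa=\max_j\kappa_j$ and $E=\deg G$, define
\[
v=\left\lfloor\frac{d}{4Es\kappa}\right\rfloor,\qquad u=sv,\qquad\rho=2Eu.
\]
Then $\kappa\rho\le d/2$ and $2u\le d/2$. Assume that $d$ is large, and let $\mathcal M_m$ denote the set of monic polynomials of degree $m$. It is a coset of $A_m$.

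\subsection{Type I Sums}\hfill

Let $x$ be monic with $\deg x\le2u$, and let $m=d-\deg x\ge d/2$. Apply Lemma \ref{lem:vdC} to $y\mapsto e(G(xy))$ with the subgroups $A_{\kappa_1\rho},\dots,A_{\kappa_s\rho}$ of $A_m$ in turn, using the Cauchy--Schwarz inequality between steps. By \eqref{eqn:polar},
\begin{equation}\label{eqn:typeI}
\Big|\E_{y\in\mathcal M_m}e(G(xy))\Big|^{2^s}\le\E_{y_j\in A_{\kappa_j\rho}}e\Big(\sum_{r\in\mathcal S}\theta_rx^r\Pi_r(\mathbf y)\Big)\le sq^{-\rho}.
\end{equation}
The last step is Lemma \ref{lem:multi} with $c_r=x^r$. The case $x=1$ proves the first assertion of Proposition \ref{prop:weyl}.

\subsection{Type II Sums}\hfill

Let $l,m>u$ with $l+m=d$, and let $w_1,w_2$ be complex functions bounded by $1$. Consider
\[
J=\E_{x\in\mathcal M_l}\E_{y\in\mathcal M_m}w_1(x)w_2(y)\,e(G(xy)).
\]
By symmetry, assume that $m\ge d/2$. Lemma \ref{lem:vdC} is applied $2s$ times on $\mathcal M_l\times\mathcal M_m$, as follows.
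\begin{itemize}
\item Shift $x$ by $x_1\in A_v$. This removes $w_2$.
\item Shift $y$ by $y_1\in A_{\kappa_1\rho}$. This removes the weight $w_1(x+x_1)\overline{w_1(x)}$.
\item For $2\le j\le s$, shift $x$ by $x_j\in A_{jv}$ and $y$ by $y_j\in A_{\kappa_j\rho}$.
\end{itemize}
All these shifts are permitted, since $sv<l$ and $\kappa\rho\le m$. Using \eqref{eqn:polar} in each variable,
\[
|J|^{4^s}\le\E_{x_j\in A_{jv}}\E_{y_j\in A_{\kappa_j\rho}}e\Big(\sum_{r\in\mathcal S}\theta_r\Pi_r(\mathbf x)\Pi_r(\mathbf y)\Big).
\]
Outside a proportion $sq^{-v}$ of the tuples $\mathbf x$, one has $(j-1)v\le\deg x_j<jv$ for every $j$. In that case $\Pi_{r_0}(\mathbf x)\ne0$ by Lemma \ref{lem:degree}(1). Also, $\deg\Pi_r(\mathbf x)\le Eu\le\rho$. Lemma \ref{lem:multi} with $c_r=\Pi_r(\mathbf x)$ now gives
\begin{equation}\label{eqn:typeII}
|J|^{4^s}\le sq^{-v}+sq^{-\rho}\le2sq^{-v}.
\end{equation}

\subsection{Summing over Primes}\hfill

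Let $\Lambda(f)=\deg P$ if $f$ is a positive power of a prime $P$, and let $\Lambda(f)=0$ otherwise. Let $\mu$ now denote the M\"obius function on monic polynomials. Vaughan's identity \cite[Proposition 13.4]{IK} is a formal consequence of $\sum_{x\mid f}\Lambda(x)=\deg f$, so it holds in $A$. For monic $f$ with $\deg f=d>u$, it reads
\[
\Lambda(f)=\sum_{\substack{xy=f\\\deg x\le u}}\mu(x)\deg y-\sum_{\substack{xy=f\\\deg x\le2u}}b(x)+\sum_{\substack{xy=f\\\deg x,\,\deg y>u}}\mu(x)c(y),
\]
where all variables are monic and
\[
b(x)=\sum_{\substack{zz'=x\\\deg z,\,\deg z'\le u}}\mu(z)\Lambda(z'),\qquad c(y)=\sum_{\substack{z\mid y\\\deg z>u}}\Lambda(z).
\]
Both $|b(x)|$ and $|c(y)|$ are at most $d$. Multiply by $e(G(f))$, sum over $f\in\mathcal M_d$, and split according to $\deg x$. The first two sums are bounded by \eqref{eqn:typeI} and the third by \eqref{eqn:typeII}. This yields
\[
\sum_{f\in\mathcal M_d}\Lambda(f)\,e(G(f))\ll d^2q^{d-v/4^s}.
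\]
Since $v\gg d$, this is $o(q^d)$. Proper prime powers contribute $O(dq^{d/2})$, and there are $(1+o(1))q^d/d$ primes of degree $d$. The average over primes therefore tends to $0$. This completes the proof of Proposition \ref{prop:weyl}, and with it the proofs of Theorem \ref{thm:ann} and the three main results.\qed

\end{document}
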